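\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On short divisors of symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rque}[Thm]{Remark}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\pit{{\mathbb P}}
\def\hit{{\mathbb H}}
\def\0{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}
Beauville asked whether minimal nilpotent orbit closures are the only
isolated symplectic singularities with trivial local fundamental
group. Many others have since been found. We identify the obstruction,
for hyperk\"ahler cones with arbitrary singularities. Such a cone with
simply connected smooth locus is a vector space or a minimal nilpotent
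orbit closure, unless it contains a divisor ruled by affine curves of
slow growth or is covered by twisted lines. In particular, an isolated
cone of weight one is a finite quotient of one of these two models if
and only if it contains no such divisor. \\

\begin{center}
R\'esum\'e
\end{center}
Beauville a demand\'e si les adh\'erences d'orbites nilpotentes
minimales sont les seules singularit\'es symplectiques isol\'ees de
groupe fondamental local trivial. On en conna\^it maintenant beaucoup
d'autres. Nous d\'eterminons l'obstruction : un c\^one
hyperk\"ahl\'erien de lieu lisse simplement connexe est un espace
vectoriel ou l'adh\'erence d'une orbite minimale, sauf s'il contient un
diviseur r\'egl\'e par des courbes affines \`a croissance lente ou s'il
est recouvert par des droites tordues. \\

\section{Introduction}

Let $X=\mathrm{Spec}\,R$, $R=\oplus_{k\ge0}R_k$, be a conical
symplectic variety of dimension $2n\ge4$ whose symplectic form has
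weight $2$. We write $c\cdot x$ for the action of $c\in\cit^*$, and we
fix homogeneous generators $f_1,\dots,f_m$ of $R$, of degrees $d_i>0$.
By a {\em curve} in $X$ we mean a non-constant morphism
$\gamma:\cit\to X$. Its {\em growth} is
$$
\alpha(\gamma)=\max_i \frac{\deg (f_i\circ\gamma)}{d_i},
$$
the least $\alpha$ such that $|t|^{-\alpha}\cdot\gamma(t)$ is bounded
as $t\to\infty$. If $\alpha=p/r$ in lowest terms, then
$z^p\cdot\gamma(z^{-r})$ has a non-zero limit as $z\to0$. This point,
the {\em end} of $\gamma$, is fixed by $e^{2\pi i\alpha}$.

A curve is {\em short} if $\alpha<1/2$, and it is a {\em line} if
$\alpha=1/2$. A line is {\em twisted} if its end is a singular point
of $X$ or if $-1\in\cit^*$ acts non-trivially on $X$. A {\em short
divisor} is an irreducible hypersurface whose general point lies on a
short curve. We say that curves of a given kind {\em cover} $X$ if the
general point of $X$ lies on one of them.

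For nilpotent orbit closures, Namikawa \cite{N1} and Fu \cite{F1}
described all $\qit$-factorial terminalizations, so the singularities
which remain on them are known from Lie theory. For a general
symplectic variety no such description exists. The first case to
understand is that of isolated singularities of dimension at least
four, which are the transversal types of a terminalization at the
generic points of its singular locus.

Beauville \cite{B} showed that an isolated symplectic singularity with
smooth projective tangent cone is the closure $\bar\0_{\min}$ of the
minimal nilpotent orbit of a simple Lie algebra. He asked for other
examples with trivial local fundamental group. These exist in every
even dimension at least four (\cite{BBFJLS}, \cite{N2}, \cite{HKLS}).
On the positive side, symplectic singularities are now known to be
conical \cite{XZ}, and even hyperk\"ahler cones \cite{O}. The isolated
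ones with a projective symplectic resolution are minimal orbit closures
of type $A$ \cite{LL}. When $\cit^*/\{\pm1\}$ acts freely off the
vertex, an isolated singularity is a minimal orbit closure by the
solution of the LeBrun--Salamon conjecture (\cite{OAI}, \cite{HLW}; see
\cite{F2}).

Our main result allows arbitrary isotropy groups and non-isolated
singularities. Hyperk\"ahler cones are defined in Section
\ref{prelim}; every isolated symplectic singularity is one.

\begin{Thm}\label{main}
Let $X$ be a hyperk\"ahler cone of dimension $2n\ge4$ whose smooth
locus is simply connected. Then at least one of the following holds:

(1) $X$ is $\cit^{2n}$ or $\bar\0_{\min}$, with its usual grading;

(2) $X$ contains a short divisor;

(3) $X$ is covered by twisted lines.

\noindent Case (1) excludes the other two.
\end{Thm}

Short divisors are finite in number, and their short curves are the
leaves of their characteristic foliation (Proposition \ref{short}).
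For an isolated singularity on which $-1$ acts trivially or freely,
they are the only obstruction: whatever its fundamental group, such a
singularity is a finite quotient of $\cit^{2n}$ or $\bar\0_{\min}$ if
and only if it has no short divisor (Theorem \ref{isolated}). We also
obtain a criterion which involves only isotropy representations
(Corollary \ref{weights}), and a smoothness criterion modelled on the
characterization of projective space in \cite{CMSB} (Corollary
\ref{smooth}). We do not classify the cones in cases (2) and (3), so
the full classification asked for by Beauville remains open.

The strategy comes from the case of contact manifolds. The use of
twistor conics through two points goes back to Wi\'sniewski \cite{W}.
The two-point function and the cancellation of its pole along pairs of
lines are due to \cite{OAI} and \cite{HLW}. The descent by restriction
to lines follows arguments of Hwang and Hwang--Mok, as used in
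\cite{F2} (Section 3). Those proofs rely on a smooth target on which a
conic can only break into two lines. Here the target is singular and
conics can break into many curves of fractional degree. We control
these degenerations by a Newton polygon and by the symplectic form, and
we never need to compactify the space of conics.

Section \ref{prelim} introduces twistor lines and the two-point
function $\rho$. Short divisors are studied in Section \ref{shortsec}.
Section \ref{degen} shows that they carry the poles of $\rho$ when
twisted lines do not cover $X$. In Section \ref{proof} we show that,
without such poles, $\rho^2$ is the invariant form of a simple Lie
algebra. The last section treats isolated singularities.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is normal, $R_0=\cit$, and the form $\omega$ on
$X_{\rm reg}$ extends to every resolution. Put
$X^\circ=X_{\rm reg}\setminus\{0\}$. We call $X$ a {\em hyperk\"ahler
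cone} if $X^\circ$ has a hyperk\"ahler structure $(g,I,J,K)$ with the
following properties (cf. \cite{S}):
\begin{itemize}
\item $I$ is the given complex structure and
$\omega=\omega_J+\sqrt{-1}\,\omega_K$;
\item the vector field $V$ of the action of $\mathbb R_{>0}$ satisfies
$\nabla V=\mathrm{Id}$;
\item $V,IV,JV,KV$ generate an action of the group $\hit^*$ of non-zero
quaternions on $X^\circ$.
\end{itemize}

\begin{Prop}[\cite{O}, Corollary 1.3; \cite{LL}, Proposition 2.1 and
its proof]\label{odaka}
Every isolated symplectic singularity is analytically isomorphic to the
vertex of a hyperk\"ahler cone.
\end{Prop}

The metric in \cite{O} exists for all symplectic singularities. In the
isolated case the $\hit^*$-action follows from compactness of the link.
In the non-isolated case we take this action as part of the hypothesis.

Let $E$ be the holomorphic Euler field and $\theta=\iota_E\omega$. Then
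$d\theta=2\omega$ and $\theta(E)=0$.

\begin{Lem}\label{pull}
Let $T$ be a smooth irreducible variety and $h:T\to X$ a morphism whose
image meets $X^\circ$. Then $h^*\theta$ is regular on $T$. If $h$ maps
a prime divisor $T_0$ to the vertex, then the pull-back of $h^*\theta$
to the smooth locus of $T_0$ is zero.
\end{Lem}
\begin{proof}
Choose an equivariant projective resolution $\pi:Y\to X$, an
isomorphism over $X^\circ$, such that $\pi^{-1}(0)$ is a divisor with
smooth components. Since $\omega$ and $E$ extend to $Y$, so does
$\theta$. The map $h$ lifts to $Y$ outside a subset of codimension two,
which gives the first claim. On a component $P$ of $\pi^{-1}(0)$, the
form $\theta$ has weight $2$, while $\cit^*$ acts trivially on
$H^0(P,\Omega^1_P)\subset H^1(P,\cit)$. So $\theta$ pulls back to zero
on $P$, which gives the second claim.
\end{proof}

The morphisms $\varphi:\cit^2\to X$ with
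$\varphi(cs,ct)=c\cdot\varphi(s,t)$ form an affine scheme of finite
type, with coordinates $c_{ij}$ given by
$$
f_i(\varphi(s,t))=\sum_{j=0}^{d_i}c_{ij}\,s^{d_i-j}t^j .
$$
Suppose that $\varphi$ maps $\cit^2\setminus0$ into $X^\circ$. Then it
is a section of the smooth fibration
$((\cit^2\setminus0)\times X^\circ)/\cit^*\to\pit^1$, whose normal
bundle $T_\varphi$ is obtained from $\varphi^*T_X$ by descent. By
homogeneity,
$$
\varphi^*\omega=\rho(\varphi)\,ds\wedge dt
$$
for a constant $\rho(\varphi)$. We call $\varphi$ a {\em twistor line}
if $T_\varphi\simeq\0(1)^{\oplus2n}$ and $\rho(\varphi)\ne0$. At a
twistor line the scheme of maps is smooth of dimension $4n$, and both
\begin{equation}\label{etale}
\varphi\mapsto(\varphi(1,0),\varphi(0,1))\in X\times X,\qquad
\varphi\mapsto\partial_t\varphi(1,0)\in TX^\circ
\end{equation}
are \'etale. The next lemma is standard.

\begin{Lem}\label{real}
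For $x\in X^\circ$, the map $\varphi_x(s,t)=(s+tj)\cdot x$ is a twistor
line.
\end{Lem}
\begin{proof}
The differential of $\varphi_x$ at $q\in\hit^*$ sends $aq$ to $aV$ for
$a\in\hit$. So $\varphi_x$ is holomorphic. Being homogeneous, it is
polynomial. The number $\rho(\varphi_x)$ is a non-zero multiple of
$|V(x)|^2$.

From $\nabla V=\mathrm{Id}$ we see that the curvature tensor kills
$V,IV,JV,KV$. Hence $\varphi_x^*T_X$ is flat and has a parallel frame
$(e_l)$ on $\cit^2\setminus0$. A section $\xi=\sum g_le_l$ is
$\cit^*$-invariant if and only if $\nabla_V\xi=\xi$ and
$\nabla_{IV}\xi=I\xi$, that is, if and only if the $g_l$ are
homogeneous of degree one. This gives the splitting type.
\end{proof}

As $X^\circ$ is connected, all the $\varphi_x$ lie in one irreducible
component $M$ of the scheme of maps. From now on twistor lines are
taken in $M$. We write $x=\varphi(1,0)$ and $y=\varphi(0,1)$. The map
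$(x,y):M\to X\times X$ is dominant and generically finite. The group
$GL_2$ acts on $M$ by reparametrization. In particular $x$ and $y$ play
symmetric roles, and exchanging them changes the sign of $\rho$.

\begin{Lem}\label{drho}
For a tangent vector $\xi$ to $M$ at a twistor line $\varphi$,
$$
d\rho(\xi)=\omega\big(dx(\xi),\partial_t\varphi(1,0)\big)
+\omega\big(\partial_s\varphi(0,1),dy(\xi)\big).
$$
\end{Lem}
\begin{proof}
Let $\Phi$ be the universal map over the open set of twistor lines. The
form $\Phi^*\theta$ has weight $2$ and kills $s\partial_s+t\partial_t$,
so
$$
\Phi^*\theta=\rho\,(s\,dt-t\,ds)+s^2\beta_0+st\beta_1+t^2\beta_2
$$
with 1-forms $\beta_l$ on the base. Differentiating, we find
$2\Phi^*\omega(\partial_t,\xi)=\beta_1(\xi)-d\rho(\xi)$ at $(1,0)$ and
$2\Phi^*\omega(\partial_s,\xi)=\beta_1(\xi)+d\rho(\xi)$ at $(0,1)$. The
formula is the difference of these two.
\end{proof}

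Let $\Xi$ be the vector field on $M$ of the action
$\varphi(s,t)\mapsto\varphi(s,t+\tau s)$. This action fixes $y$ and
$\rho$, and moves $x$ to $\varphi(1,\tau)$. Therefore
\begin{equation}\label{taylor}
c_{ij}=\frac1{j!}\,\Xi^j(f_i\circ x).
\end{equation}

\section{Short divisors}\label{shortsec}

\begin{Lem}\label{family}
Let $T$ be a smooth irreducible variety and $\Gamma:T\times\cit\to X$ a
family of curves of growth $\alpha$ such that $x=\Gamma(\cdot,0)$ maps
$T$ into $X^\circ$.

(i) If $\alpha<1/2$, then $\Gamma^*\theta=x^*\theta$.

(ii) If $\alpha=1/2$ and the ends define a map $w:T\to X^\circ$, then
$\Gamma^*\theta=x^*\theta+t\,w^*\theta$.

(iii) If $\Gamma^*\theta=x^*\theta$ and $\dim x(T)\ge2n-1$, then the
general curve of the family misses the vertex.
\end{Lem}
\begin{proof}
By Lemma \ref{pull} we can write
$\Gamma^*\theta=\sum_{j\ge0} t^j(a_j\,dt+\beta_j)$, with functions
$a_j$ and 1-forms $\beta_j$ on $T$. Let $\alpha=p/r$, so $2p\le r$, and
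consider the morphism
$$
\tilde\Gamma:T\times\cit\to X,\qquad
\tilde\Gamma(\tau,z)=z^p\cdot\Gamma(\tau,z^{-r}).
$$
Since $\theta(E)=0$, we have
$$
\tilde\Gamma^*\theta=\sum_j z^{2p-rj}\big(-ra_jz^{-r-1}dz+\beta_j\big).
$$
This form is regular by Lemma \ref{pull}. Hence all the $a_j$ vanish,
and $\beta_j=0$ for $rj>2p$. Setting $t=0$ gives $\beta_0=x^*\theta$.
In case (ii), setting $z=0$ gives $\beta_1=w^*\theta$.

For (iii), suppose that the general curve meets the vertex. Then
$\Gamma^{-1}(0)$ contains a divisor dominating $T$, and Lemma
\ref{pull} gives $x^*\theta=0$. So $x(T)$ is isotropic, which is
impossible because $2n-1>n$.
\end{proof}

\begin{Prop}\label{short}
Short curves do not cover $X$, and $X$ has finitely many short
divisors. A short curve through a general point of a short divisor $D$
lies in $D$, is tangent to the kernel of $\omega|_D$, and misses the
vertex.
\end{Prop}
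\begin{proof}
The polynomials $f_i\circ\gamma$ have bounded degree, so the short
curves form finitely many smooth irreducible families of constant
growth. For a family with $x(T)\subset X^\circ$, Lemma \ref{family}
gives $\Gamma^*\omega=x^*\omega$, so $\partial_t$ is in the kernel of
$\Gamma^*\omega$. At a general point $\partial_t\Gamma$ is non-zero.
Hence $\Gamma$ is not dominant. The short divisors are therefore the
components of codimension one of the closure of the union of the short
curves.

If $x(T)$ is dense in $D$, then the image of $\Gamma$ is irreducible
and not dense in $X$, so it lies in $D$. The same equation shows that
$\partial_t\Gamma$ is in the kernel of $\omega|_D$. The last claim is
Lemma \ref{family} (iii).
\end{proof}

A short divisor leaves a trace in an isotropy representation.

\begin{Prop}\label{window}
Assume that $X\setminus\{0\}$ is smooth and that $X$ has a short
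divisor. Then there are $w\ne0$ and $0<\alpha<1/2$ such that
$e^{2\pi i\alpha}$ fixes $w$ and all its eigenvalues on $T_wX$ are of
the form $e^{2\pi ia}$ with $0\le a\le2\alpha$.
\end{Prop}
\begin{proof}
Take a family $\Gamma$ of growth $\alpha=p/r$, stable under
$t\mapsto ct$, with $x(T)$ dense in the divisor. Let $w$ be the end of
a general member and $\zeta=e^{2\pi i/r}$. By the equivariant Darboux
theorem, there are coordinates $u_l$ centred at $w$ in which $\omega$
is constant and $\zeta^p$ acts by $u_l\mapsto\zeta^{k_l}u_l$, with
$0\le k_l<r$. The form $\omega$ pairs $u_l$ with $u_{l'}$ only if
$k_l+k_{l'}$ is $2p$ or $2p+r$. In the second case both numbers exceed
$2p$. So the coordinates with $k_l\le2p$ span a symplectic subspace
$U\subset T_wX$, and we must show that $U=T_wX$.

We have $\tilde\Gamma(\tau,\zeta z)=\zeta^p\cdot\tilde\Gamma(\tau,z)$,
so $u_l\circ\tilde\Gamma=z^{k_l}(b_l(\tau)+O(z^r))$. The $b_l$ with
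$k_l\le2p$ define locally a map $b:T\to U$. For fixed $z$, the
pull-back of $\omega$ by $\tilde\Gamma$ is $z^{2p}x^*\omega$. Comparing
coefficients gives $b^*\omega=x^*\omega$, a form of rank $2n-2$.

The tangent vector to $T$ given by $t\mapsto ct$ lies in the kernel of
this form. It is not killed by $db$, since it moves $w$ along its
$\cit^*$-orbit. Thus $db$ has rank at least $2n-1$, and $\dim U=2n$.
\end{proof}

\begin{Rque}\label{examples}
Both (2) and (3) of Theorem \ref{main} occur. Let
$a_1>a_2\ge\dots\ge a_{n+1}>0$ be pairwise coprime. Let $X$ be the
quotient of $\{\sum a_iz_iw_i=0\}$ by $\cit^*$, acting with weight
$a_i$ on $z_i$ and $-a_i$ on $w_i$. These are the isolated
singularities of \cite{N2}. On $\{z_1=0\}$, translating $w_1$ gives
curves of growth $a_2/(a_1+a_2)$, so $\{z_1=0\}$ defines a short
divisor.

For (3), take the closure of the orbit $[2^2,1^{r-4}]$ in
$\mathfrak{sl}_r$, $r\ge5$. Write a general element as a sum $x_1+x_2$
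of its two non-zero Jordan blocks. Then $x_1+x_2+tx_1$ is a line whose
end $x_1$ is singular.
\end{Rque}

\section{Degenerations of twistor lines}\label{degen}

Let $W$ be the normalization of $X\times X$ in the function field of
$M$. It is a normal affine variety, finite over $X\times X$. We regard
$c_{ij}$ and $\rho$ as rational functions on $W$.

Let $B\subset W$ be a prime divisor. Its image in $X\times X$ is a
divisor. So $x(B)$ and $y(B)$ have codimension at most one in $X$, and
at least one of them is dense. In particular $x,y\in X^\circ$ at a
general point of $B$. We call $B$ {\em infinite} if some $c_{ij}$ has a
pole along it. If $B$ is not infinite, then
$\rho=\omega(\partial_s\varphi,\partial_t\varphi)|_{(1,0)}$ is regular
along $B$.

\begin{Lem}\label{newton}
Let $B$ be infinite. Over a dense open subset of $B$ there are families
of curves $\gamma,\eta$ with $\gamma(0)=x$ and $\eta(0)=y$, whose
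growths $\alpha,\beta$ satisfy $\alpha+\beta\le1$.
\end{Lem}
\begin{proof}
Consider the convex piecewise linear function
$$
\nu(\sigma)=\max_{i,j}\frac{j\sigma-\ord_Bc_{ij}}{d_i},\qquad
\sigma\in\mathbb R .
$$
The coordinates of $x$ are the $c_{i0}$, and those of $y$ are the
$c_{id_i}$. As $x$ and $y$ are regular and non-zero along $B$, we have
$\nu(\sigma)=0$ for $\sigma\ll0$ and $\nu(\sigma)=\sigma$ for
$\sigma\gg0$. As $B$ is infinite, $\nu(0)>0$. So there are rational
numbers $a,b>0$ such that $\nu$ vanishes exactly on $(-\infty,-a]$ and
equals $\sigma$ exactly on $[b,\infty)$. Let $\alpha$ be the slope of
$\nu$ just to the right of $-a$, and $1-\beta$ its slope just to the
left of $b$. Then $\alpha,\beta>0$, and $\alpha+\beta\le1$ by
convexity.

Let $\epsilon$ be a rational function with $\ord_B\epsilon=1$. Near a
general point of $B$ we extract a root of $\epsilon$, so that
$\epsilon^a$ and $\epsilon^b$ make sense. The equalities $\nu(-a)=0$
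and $\nu(b)=b$ show that
\begin{equation}\label{bounds}
\epsilon^{aj}c_{ij}\quad\text{and}\quad\epsilon^{b(d_i-j)}c_{ij}
\end{equation}
are holomorphic there. Their restrictions to $B$ are rational
functions, because a non-zero restriction involves an integral power of
$\epsilon$. Define
$$
\gamma(t)=\varphi(1,\epsilon^at)|_B,\qquad
\eta(s)=\varphi(\epsilon^bs,1)|_B .
$$
The monomial $t^j$ occurs in $f_i\circ\gamma$ exactly when $(i,j)$
attains the maximum defining $\nu(-a)$. The largest ratio $j/d_i$ among
these pairs is $\alpha$. So $\gamma$ has growth $\alpha$, and likewise
$\eta$ has growth $\beta$.
\end{proof}

\begin{Lem}\label{vertical}
If $B$ is infinite and one of $x(B)$, $y(B)$ is not dense, then $\rho$
has a pole along $B$.
\end{Lem}
\begin{proof}
By symmetry, assume that $B$ lies over $X\times D$ for a hypersurface
$D$. Near a general point of $B$, the variety $W$ is obtained by
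extracting a root of a local equation of $D$. So it is analytically a
product $U\times U'$, where $x$ is the projection to
$U\subset X^\circ$ and $y$ is a finite map on $U'$.

The field $\Xi$ kills $y$, so it is tangent to the first factor. By
Lemma \ref{drho} it is determined by
$d\rho|_U=\omega(\cdot,\Xi)$. If $\rho$ were regular along $B$, then so
would be $\Xi$, and by (\ref{taylor}) so would be all the $c_{ij}$.
\end{proof}

If $-1$ acts trivially on $X$, then all the $d_i$ are even. In that
case a line $\gamma$ with end $w$ extends to a polynomial map
$\hat\gamma:\cit^2\to X$ such that
$$
\hat\gamma(1,t)=\gamma(t),\qquad \hat\gamma(0,1)=w,\qquad
\hat\gamma(c^2s,c^2t)=c\cdot\hat\gamma(s,t).
$$

\begin{Prop}\label{key}
Assume that $X$ is not covered by twisted lines. Then every infinite
divisor $B$ is of one of the following two kinds.

(I) $B$ lies over $X\times D$ or $D\times X$ for a short divisor $D$,
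and $\rho$ has a pole along $B$.

(II) Both $x(B)$ and $y(B)$ are dense and $-1$ acts trivially on $X$.
At a general point of $B$, the curves $\gamma,\eta$ are lines with a
common end, and $\hat\gamma,\hat\eta$ map $\cit^2\setminus0$ into
$X^\circ$. The functions $\rho$ and $\rho c_{i1}$ are regular along
$B$.
\end{Prop}
\begin{proof}
If $\alpha<1/2$ or $\beta<1/2$, then (I) holds by Proposition
\ref{short} and Lemma \ref{vertical}. Otherwise $\alpha=\beta=1/2$.
Then $\nu$ has slope $1/2$ on all of $[-a,b]$, so $a=b$. One of the two
families of lines covers $X$, so its general member is not twisted. In
particular all the $d_i$ are even.

{\em Step 1: the order of $\rho$.} For $(u,v)\in\cit^2$, define
$\psi(u,v)\in\cit^m$ by
$$
\psi_i(u,v)=\sum_{j\le d_i/2}\epsilon^{aj}c_{ij}\,u^{d_i/2-j}
+\sum_{j>d_i/2}\epsilon^{a(d_i-j)}c_{ij}\,v^{j-d_i/2}.
$$
By (\ref{bounds}), its coefficients are holomorphic near a general
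point $p\in B$. By construction,
\begin{equation}\label{neck}
\psi(s^2,t^2)=\varphi(s,t)\quad\text{whenever } st=\epsilon^a .
\end{equation}
At $p$, the point $w=\psi(0,0)$ is the end of both $\gamma$ and $\eta$.
One of these lines is not twisted, so $w\in X^\circ$. Hence $\theta$
extends to a holomorphic 1-form on a neighbourhood of $w$ in $\cit^m$.
Its pull-back by $\psi(\cdot,\cdot)$ is $A\,du+A'\,dv$, where $A,A'$
are holomorphic in $(u,v)$ near the origin and in the parameters near
$p$.

Fix a twistor line near $p$ and restrict to a small annulus in
$\{uv=\epsilon^{2a}\}$. Since $\varphi^*\theta=\rho(s\,dt-t\,ds)$,
equation (\ref{neck}) gives
$$
\rho\,\epsilon^a\,\frac{dv}{v}=(vA'-uA)\,\frac{dv}{v}.
$$
Only the monomials $(uv)^k$ of $vA'-uA$ contribute to the constant term
of its Laurent expansion in $v$, and $k=0$ does not occur. By the
Cauchy estimates, $\rho\,\epsilon^a=O(|\epsilon|^{2a})$. Thus
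$\ord_B\rho\ge a$. As $\ord_Bc_{i1}\ge-a$, both $\rho$ and
$\rho c_{i1}$ are regular along $B$. By Lemma \ref{vertical}, both
$x(B)$ and $y(B)$ are dense.

{\em Step 2: the lines miss the vertex.} Let $T$ be a smooth
irreducible open piece of a general fibre of $y:B\to X$. Then $x(T)$
has dimension $2n-1$. Let $\Gamma$ and $H$ be the families $\gamma$ and
$\eta$ over $T$. Since $y$ is constant, Lemma \ref{family} (ii) gives
$H^*\theta=s\,w^*\theta$. For $\xi$ tangent to $T$, we obtain at $s=0$
$$
(w^*\theta)(\xi)=2\,\omega(\partial_sH,dH(\xi))=0,
$$
because $H(\cdot,0)=y$ is constant. Lemma \ref{family} (ii) now gives
$\Gamma^*\theta=x^*\theta$. By part (iii), the general $\gamma$ misses
the vertex.

{\em Step 3: the lines miss the other singular points.} If
$\gamma(t_0)\ne0$ is singular, then $t\mapsto\hat\gamma(1+t,t_0t)$ is a
line through $x$ with singular end $\gamma(t_0)$. Since $x(B)$ is
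dense, this does not happen at a general point of $B$. Steps 2 and 3
apply to $\eta$ by symmetry.
\end{proof}

\section{Proof of the theorem}\label{proof}

In this section $X^\circ$ is simply connected. We assume that we are in
one of the following two situations, and define $k$ accordingly:
\begin{itemize}
\item $k=1$: there is no infinite divisor;
\item $k=2$: there are infinite divisors, and all are of kind (II).
\end{itemize}
By Proposition \ref{key}, this is the case when (2) and (3) of Theorem
\ref{main} both fail. In either situation the functions $\rho^k$ and
$\rho^{k-1}c_{i1}$ are regular along every prime divisor of $W$. Hence
they are regular on $W$.

\subsection{Descent of the two-point function}

A {\em test map} is a morphism $\lambda:\cit^2\setminus0\to X^\circ$
with $\lambda(c^ks,c^kt)=c\cdot\lambda(s,t)$.

\begin{Lem}\label{test}
Let $\Delta\subset X$ be a $\cit^*$-stable hypersurface and $\Delta_0$
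an irreducible component of it. Then some test map meets $\Delta$
transversally at a smooth point of $\Delta$ lying on $\Delta_0$.
\end{Lem}
\begin{proof}
A test map is a section of a smooth fibration over $\pit^1$ with fibre
$X^\circ$; for $k=2$ one uses the action of $\cit^*/\{\pm1\}$. Call it
free if its normal bundle is globally generated. Twistor lines are
free. By generic smoothness, so is every test map through a general
point of $X$.

Suppose that $\lambda$ is free and meets $\Delta_0$ without being
contained in it. Then all small deformations of $\lambda$ meet
$\Delta_0$. The evaluation map on these deformations is smooth. So a
general one avoids the singular locus of $\Delta$, which is
$\cit^*$-stable of codimension at least two, and is transversal to
$\Delta$. It is therefore enough to find such a $\lambda$.

By Lemma \ref{real} and (\ref{etale}), there is a twistor line with
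$x\in\Delta_0$ and $y\notin\Delta_0$. This settles the case $k=1$. It
also shows, for both values of $k$, that a general twistor line meets
$\Delta_0\cap X^\circ$.

Let $k=2$, and take a general point $p$ of an infinite divisor. Then
$x,y\notin\Delta$, and $\hat\gamma,\hat\eta$ are free test maps. Take a
sequence of general twistor lines $\varphi$ tending to $p$ in $W$, and
numbers $\tau$ with $\varphi(1,\tau)\in\Delta_0$. After passing to a
subsequence, there are three possibilities.
\begin{itemize}
\item If $\epsilon^{-a}\tau\to t\in\cit$, then $\gamma(t)\in\Delta_0$.
\item If $\epsilon^{-a}\tau^{-1}\to s\in\cit$, then
$\eta(s)\in\Delta_0$.
\item If both tend to infinity, then by (\ref{neck}) the points
$\psi(\epsilon^a\tau^{-1},\epsilon^a\tau)$ lie in $\Delta_0$. They tend
to the common end $w$.
\end{itemize}
In each case $\hat\gamma$ or $\hat\eta$ meets $\Delta_0$.
\end{proof}

\begin{Prop}\label{descent}
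The function $\rho^k$ is the pull-back of an element of
$R_k\otimes R_k$.
\end{Prop}
\begin{proof}
Let $P(x,y,Z)\in(R\otimes R)[Z]$ be the monic minimal polynomial of
$\rho^k$, and fix a general point $y$. Replacing $\varphi(s,t)$ by
$\varphi(cs,t)$ replaces $(x,y,\rho)$ by $(c\cdot x,y,c\rho)$. So the
discriminant of $P(\cdot,y,Z)$ defines a $\cit^*$-stable hypersurface
$\Delta$, possibly empty. On $X^\circ\setminus\Delta$ the roots
$h_1,\dots,h_d$ are locally holomorphic and homogeneous of degree $k$.

By Lemma \ref{drho}, on a dense open subset their differentials are the
values of
$$
k\,\omega\big(\,\cdot\,,\rho^{k-1}\partial_t\varphi(1,0)\big).
$$
The vector in this formula has coordinates $\rho^{k-1}c_{i1}$. These
are regular on $W$, hence integral over $R\otimes R$. So the $dh_l$ are
bounded near every point of $X^\circ$, including the points of
$\Delta$.

Let $\lambda$ be a test map not contained in $\Delta$. The multivalued
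functions $h_l\circ\lambda$ are homogeneous of degree one. Their
derivatives $\partial_s(h_l\circ\lambda)$ are homogeneous of degree
zero and bounded. The elementary symmetric functions of these
derivatives are then bounded holomorphic functions on the complement of
a finite subset of $\pit^1$, so they are constant. The same holds for
$\partial_t$. Thus every $h_l\circ\lambda$ is a linear form, and it has
no monodromy.

By Lemma \ref{test}, a small loop around any component of $\Delta$
therefore acts trivially on the roots. Since $X^\circ$ is simply
connected, the conjugates of these loops generate
$\pi_1(X^\circ\setminus\Delta)$. So the $h_l$ are single-valued. They
are locally bounded and homogeneous and $X$ is normal, so
$h_l\in R_k$.

Now view $\rho^k$ as a holomorphic function on a small product
$U\times U'\subset X\times X$, using (\ref{etale}). We have shown that
$\rho^k(\cdot,y)\in R_k$ for general $y\in U'$, hence for all $y\in U'$
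by continuity. By symmetry $\rho^k(x,\cdot)\in R_k$ for all $x\in U$.
As $R_k$ has finite dimension, $\rho^k\in R_k\otimes R_k$ on
$U\times U'$, and then on the irreducible variety $M$.
\end{proof}

\subsection{The Lie algebra}

\begin{Prop}\label{lie}
If $\rho^2=F(x,y)$ with $F\in R_2\otimes R_2$, then $X$ is $\cit^{2n}$
or $\bar\0_{\min}$, with its usual grading.
\end{Prop}
\begin{proof}
The Poisson bracket has degree $-2$. So $R_2$ is a Lie algebra, whose
Hamiltonian flows generate a connected group of graded symplectic
automorphisms of $X$. This group preserves $M$ and $\rho$, hence also
the symmetric tensor $F$. Let $\g\subset R_2$ be the smallest subspace
such that $F\in\g\otimes\g$. It is an ideal of $R_2$. The map
$$
\mu:X\to\g,\qquad \mu(y)=F(\cdot,y),
$$
is equivariant and its image spans $\g$. Under the isomorphism
$\g^*\simeq\g$ given by $F$, it is the evaluation map $X\to\g^*$.

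Let $\varphi$ be a twistor line. By Lemma \ref{drho}, the Hamiltonian
field of the function $\mu(y)$ has the value
$2\rho\,\partial_t\varphi(1,0)$ at $x$. Applying this to all the
twistor lines $\varphi(s,t+\tau s)$, we see that
$\tau\mapsto\varphi(1,2\rho\tau)$ is an integral curve of this field.
Since $\mu\circ\varphi$ is quadratic, equivariance gives
$$
\exp(\pm\tau\ad\mu(y))\,\mu(x)=\mu(x)\pm\tau[\mu(y),\mu(x)]
+4\tau^2F(x,y)\,\mu(y),
$$
where the sign depends only on conventions. This holds for all $x,y$ by
density. By linearity, for every function $v\in\g$,
\begin{equation}\label{extremal}
\exp(\pm\tau\ad\mu(y))\,v=v\pm\tau[\mu(y),v]+4\tau^2v(y)\,\mu(y).
\end{equation}
So $\g$ is not abelian, and an ideal containing some $v\ne0$ contains
$\mu(y)$ for general $y$. Hence $\g$ is simple. Taking $v\in\0_{\min}$
and letting $\tau\to\infty$ in (\ref{extremal}), we get
$\mu(X)\subset\bar\0_{\min}$.

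Fix any $x\in X^\circ$. By Lemma \ref{real} and (\ref{etale}), the
vectors $\partial_t\varphi(1,0)$ of the twistor lines with
$\varphi(1,0)=x$ fill an open subset of $T_xX$. So the Hamiltonian
fields of $\g$ span every tangent space of $X^\circ$. It follows that
the group they generate is transitive on $X^\circ$ and that $\mu$ is an
immersion there. Therefore $\mu:X^\circ\to\0_{\min}$ is the universal
covering.

The orbit $\0_{\min}$ is simply connected unless
$\g=\mathfrak{sp}_{2n}$, in which case its universal cover is
$\cit^{2n}\setminus0$ (\cite{CM}, Sections 6.1 and 8.4). As
$R=\cit[X^\circ]$ and $\bar\0_{\min}$ is normal, this identifies $X$.
The grading is the usual one because $\mu$ has degree $2$.
\end{proof}

Propositions \ref{key}, \ref{descent} and \ref{lie} show that (1) holds
whenever (2) and (3) fail. Conversely, every curve in $\cit^{2n}$ has
growth at least $1$. The ring of $\bar\0_{\min}$ is generated in degree
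$2$, so its curves have growth at least $1/2$ and $-1$ acts trivially.
Its only singular point is the vertex, so none of its lines is twisted.
Theorem \ref{main} is proved.

\begin{Cor}\label{smooth}
A hyperk\"ahler cone with simply connected smooth locus is $\cit^{2n}$,
with its usual grading, if and only if it is not covered by curves of
growth less than $1$.
\end{Cor}
\begin{proof}
By Lemma \ref{newton}, an infinite divisor gives a covering family of
curves of growth less than $1$. If there is no such family, we are in
the situation $k=1$, so $X$ is $\cit^{2n}$ or $\bar\0_{\min}$. The
latter is covered by the closures of its $\cit^*$-orbits, which are
curves of growth $1/2$. The converse is clear.
\end{proof}

\section{Isolated singularities}

By Proposition \ref{odaka}, any isolated symplectic singularity of
dimension $2n\ge4$ can be represented by a hyperk\"ahler cone $X$ with
$X^\circ=X\setminus\{0\}$. We fix such a cone. The element $-1$ acts
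trivially exactly when $\omega$ has weight one for the effective
action.

\begin{Thm}\label{isolated}
Assume that $-1$ acts trivially or freely on $X^\circ$. Then the
following are equivalent:

(i) $X$ is the quotient of $\cit^{2n}$ or $\bar\0_{\min}$, with its
usual grading, by a finite group acting freely outside the origin;

(ii) $X$ contains no short divisor.
\end{Thm}
\begin{proof}
The link of $X$ is a compact Einstein manifold of positive scalar
curvature, so $\pi_1(X^\circ)$ is finite. Let $\tilde X$ be the
normalization of $X$ in the universal cover of $X^\circ$. The action of
the simply connected group $\hit^*$ lifts, so $\tilde X$ is a
hyperk\"ahler cone with an isolated singularity at worst.

The map $\tilde X\to X$ is finite and equivariant, so it preserves the
growth of curves. By Proposition \ref{short}, the general short curve in
a short divisor of $X$ lies in $X^\circ$, so it lifts to $\tilde X$.
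Hence $X$ has a short divisor if and only if $\tilde X$ has one.

On $\tilde X\setminus\{0\}$ the element $-1$ again acts trivially or
freely: if it is trivial on $X$, it is a deck transformation. The end
of a line is a smooth non-zero point fixed by $-1$, so $\tilde X$ has
no twisted lines. Theorem \ref{main}, applied to $\tilde X$, now gives
the equivalence.
\end{proof}

The last statement needs no hypothesis on $-1$ and does not mention
curves.

\begin{Cor}\label{weights}
Assume that $X$ has trivial local fundamental group and is neither
$\cit^{2n}$ nor $\bar\0_{\min}$. Then there is $0<\alpha\le1/2$ such
that $e^{2\pi i\alpha}$ acts non-trivially on $X$, fixes a point
$w\ne0$, and has all its eigenvalues on $T_wX$ of the form
$e^{2\pi ia}$ with $0\le a\le2\alpha$.
\end{Cor}
\begin{proof}
In case (2) of Theorem \ref{main}, apply Proposition \ref{window}. The
action of $e^{2\pi i\alpha}$ is non-trivial because it multiplies
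$\omega$ by $e^{4\pi i\alpha}\ne1$. In case (3), take $\alpha=1/2$ and
let $w$ be the end of a twisted line.
\end{proof}

\begin{Rque}
For an isolated singularity, case (3) of Theorem \ref{main} can only
occur when $-1$ acts non-trivially with a non-zero fixed point. We do
not know whether it can occur without case (2). If it cannot, then the
hypothesis on $-1$ in Theorem \ref{isolated} can be dropped.
\end{Rque}

\end{document}
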